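\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Carries, splitting, and two overlapping squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

No choice of digits lets us add integers without carrying, and the same is true of coset representatives in any group extension that does not split. Diaconis, Shao and Soundararajan \cite{DSS} proved that at least $2/9$ of all pairs of representatives must then produce a carry. They deduced this from a structure theorem for approximate homomorphisms. This note gives a direct proof. A single count shows that a set with few carries overlaps each of its translates in less than a third or more than two thirds of its elements. The translations of the second kind form the subgroup that splits the extension. Nothing beyond Lagrange's theorem is quoted.

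\subsection{Carries}

Digits for base $b$ are coset representatives for $b\Z$ in $\Z$. Two digits produce a carry when their sum is not a digit.

\begin{example}\label{ex:three}
In base $3$ the digits $0,1,2$ give three carries among the nine ordered pairs. The balanced digits $-1,0,1$ give two, as Table \ref{tab:three} shows.
\end{example}

\begin{table}[htb]
\caption{The carries for balanced digits in base $3$.}\label{tab:three}
\[
\begin{array}{r|rrr|}
&-1&0&1\\\hline
-1&-3&0&0\\
0&0&0&0\\
1&0&0&3\\\hline
\end{array}
\]
\end{table}

Balanced digits give the fewest carries in every base \cite{DSS}. They remain best for addition modulo $p^2$ in an odd prime base $p$, by Alon \cite{Alon} and \cite{DSS}. Monopoli \cite{Monopoli} has asymptotic results for composite moduli.

\subsection{Group theory}

For a nonempty finite subset $X$ of a group $G$, put
\[
C(X)=\frac{|\{(x,y)\in X\times X:\ xy\in X\}|}{|X|^2}.
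\]
When $X$ is a set of coset representatives, $1-C(X)$ is the proportion of pairs that carry. Here is the main theorem of \cite{DSS}.

\begin{theorem}[Diaconis, Shao and Soundararajan]\label{thm:main}
Suppose that $H$ is a normal subgroup of finite index in a group $G$, and that $X$ contains exactly one element from each coset of $H$. If $C(X)>7/9$, then some subgroup $K$ of $G$ satisfies $HK=G$ and $H\cap K=\{1\}$.
\end{theorem}

Example \ref{ex:three} has $C(X)=7/9$, and $3\Z$ has no complement in $\Z$, so the hypothesis cannot be relaxed.

\subsection{Additive combinatorics}

There are two arguments in \cite{DSS}. The one that reaches $7/9$ views $X$ as a map $f:G/H\to G$ and quotes a theorem of Ben-Or, Coppersmith, Luby and Rubinfeld \cite{BCLR}, which refines the linearity test of \cite{BLR}. The work lies in that theorem. One defines a corrected map by a vote among the values $f(ab)f(b)^{-1}$, estimates the chance that two votes agree, deduces that the winner has a two-thirds majority, checks that the corrected map is a homomorphism, and compares it with $f$. The last step can be skipped if only splitting is wanted. What remains is the shortest earlier proof that I know.

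The second argument, modelled on Fournier \cite{Fournier}, needs no map. It takes $K$ to be the set of $g$ for which $Xg$ nearly equals $X$. It shows that $K$ is a group by comparing the sizes of such sets at several levels of accuracy, and it requires $C(X)\ge 59/60$.

We take from Fournier's argument this description of $K$, and the idea that a gap in the possible overlaps makes $K$ a group. The gap now comes from one count, Lemma \ref{lem:overlap}, which gives the sharp constant at once. There is then no map to correct and no vote to analyse, and the subgroup $H$ enters only in the last few lines. For coset representatives, the inequality in the lemma is implicit in the estimate for agreeing votes in \cite{BCLR}. What I have not found elsewhere is its direct proof, valid for every finite set. The device of trading a set and its translate for their intersection and union is classical. See Kemperman \cite{Kemperman} and Tao \cite[Section 2]{Tao} for product sets, and Mader \cite{Mader} for cuts in graphs.

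Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. The next two sections are by-products: Section \ref{sec:general} improves $59/60$ to $7/9$ for arbitrary finite sets, and Section \ref{sec:hom} recovers the theorem of \cite{BCLR}. We close with a question.

\section{Carries and overlapping translates}\label{sec:proof}

Let $X$ be a set of $n\ge1$ elements in a group $G$. For $g\in G$ define the \emph{overlap}
\[
\theta(g)=\frac{|X\cap Xg|}{n}.
\]

\begin{lemma}[Two squares]\label{lem:overlap}
For every $g\in G$ we have $\theta(g)\,(1-\theta(g))\le 1-C(X)$.
\end{lemma}

\begin{proof}
Mark the cell $(u,v)$ of $G\times G$ if $uv^{-1}\in X$. Each row and each column has exactly $n$ marks. The square $X\times X$ has $C(X)n^2$ marks, namely the cells $(xy,y)$ with $x,y,xy\in X$. So does the square $Y\times Y$, where $Y=Xg$, because $(ug)(vg)^{-1}=uv^{-1}$.

\begin{table}[htb]
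\caption{How often a cell is covered by $X\times X$ and $Y\times Y$.}\label{tab:squares}
\[
\begin{array}{c|ccc|}
&X\setminus Y&X\cap Y&Y\setminus X\\\hline
X\setminus Y&1&1&0\\
X\cap Y&1&2&1\\
Y\setminus X&0&1&1\\\hline
\end{array}
\]
\end{table}

Let $k=|X\cap Y|$. Counted with multiplicity, the two squares consist of the $k$ middle rows of Table \ref{tab:squares}, the $k$ middle columns, and two corners of $(n-k)^2$ cells each. Counting marks gives
\[
2\,C(X)\,n^2\le kn+kn+2(n-k)^2.
\]
Since $k=\theta(g)n$, this says that $C(X)\le 1-\theta(g)+\theta(g)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the lemma $\theta(g)(1-\theta(g))<2/9$, so no overlap lies in $[1/3,2/3]$. Let
\[
K=\{g\in G:\ \theta(g)>2/3\}.
\]
This set contains $1$, and it is closed under inverses because $\theta(g^{-1})=\theta(g)$. If $g,g'\in K$, then $X$ and $Xgg'$ each contain more than two thirds of $Xg'$. Hence $\theta(gg')>1/3$, and so $gg'\in K$. Thus $K$ is a subgroup.

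The average of $\theta(y)$ over $y\in X$ is $C(X)$. If a third or more of $X$ lay outside $K$, this average would be at most $\frac23\cdot1+\frac13\cdot\frac13=\frac79$. So $K$ contains more than two thirds of $X$.

Now we bring in $H$. If $1\ne h\in H$, then $Xh$ is disjoint from $X$, so $H\cap K=\{1\}$. The image of $K$ in $G/H$ is a subgroup containing more than two thirds of the cosets. By Lagrange's theorem it is all of $G/H$, that is, $HK=G$.
\end{proof}

Normality was used only in the last two sentences, and it cannot be dropped. Let $G$ be the alternating group $A_{10}$ and $H$ the stabilizer of the point $1$. The nine powers of the cycle $(1\,2\,\cdots\,9)$, together with an even permutation sending $1$ to $10$, are left coset representatives with $C(X)\ge 81/100>7/9$. A complement to $H$ would act regularly on ten points. It would therefore contain a product of five disjoint transpositions, which is odd.

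\section{The general case: Sets that are nearly closed}\label{sec:general}

The first two paragraphs of the proof of Theorem \ref{thm:main} apply to any nonempty finite set. Keeping track of sizes gives the following.

\begin{theorem}\label{thm:general}
Let $X$ be a nonempty finite subset of a group, with $C(X)\ge1-\delta$ for some $\delta<2/9$. Then there is a subgroup $K$ with
\[
|K|\le\frac{|X|}{1-3\delta/2}
\qquad\text{and}\qquad
|X\cap K|\ge(1-3\delta/2)\,|X|.
\]
\end{theorem}

This contains \cite[Theorem 5.1]{DSS}, which assumes $\delta\le1/60$ and gives the bounds $10|X|/9$ and $(1-5\delta)|X|$. The set $\{-1,0,1\}\subset\Z$ shows that the statement fails at $\delta=2/9$.

\begin{proof}
Take $n$, $\theta$ and $K$ as in Section \ref{sec:proof}. For $g\in K$, Lemma \ref{lem:overlap} gives $1-\theta(g)\le\delta/\theta(g)\le3\delta/2$. Also $\sum_{g\in G}\theta(g)=n$, since each pair $(u,v)\in X\times X$ satisfies $u=vg$ for exactly one $g$. This proves the first bound. For the second, the sum of $1-\theta(y)$ over $y\in X$ is at most $\delta n$, and each $y\in X\setminus K$ contributes more than $2/3$.
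\end{proof}

\section{Approximate homomorphisms}\label{sec:hom}

The result quoted in \cite{DSS} now follows, with its sharp bound.

\begin{corollary}[Ben-Or, Coppersmith, Luby and Rubinfeld]
Let $f$ be a map from a finite group $G_1$ to a group $G_2$. Suppose that $f(a)f(b)\ne f(ab)$ for a proportion $\delta<2/9$ of the pairs $(a,b)$. Then there is a homomorphism $\phi:G_1\to G_2$ for which the proportion $\tau$ of points with $f(a)\neq\phi(a)$ is at most the smaller root of $3t-6t^2=\delta$.
\end{corollary}

\begin{proof}
The graph $X$ of $f$ is a set of coset representatives for $\{1\}\times G_2$ in $G_1\times G_2$, and $C(X)=1-\delta$. Section \ref{sec:proof} supplies a complement $K$ containing more than two thirds of $X$. This complement is the graph of a homomorphism $\phi$, and $\tau<1/3$.

We finish as in \cite{BCLR}. For independent uniform $a,b\in G_1$, the elements $a,b,ab$ are uniform and pairwise independent. So with probability at least $3(\tau-2\tau^2)$, the maps $f$ and $\phi$ differ at exactly one of the three, and in that event $f(a)f(b)\ne f(ab)$. Thus $3\tau-6\tau^2\le\delta$. At $t=1/3$ we have $3t-6t^2>\delta$, so $1/3$ lies between the two roots. Hence $\tau$ is at most the smaller one.
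\end{proof}

\section{An open problem}

Lemma \ref{lem:overlap} leaves a gap around $1/2$ whenever $C(X)>3/4$. For $C(X)\le7/9$ the gap is too narrow to force closure under products, and balanced digits in odd bases show that closure can fail. Are they the worst examples? For instance, suppose that the index of $H$ is prime to $6$. Does $C(X)>19/25$ imply splitting? The value $19/25$ is attained by balanced digits in base $5$. I do not know the answer.

\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon.
Minimizing the number of carries in addition.
{\em SIAM J. Discrete Math.}, 27(1):562--566, 2013.

\bibitem{BCLR}
M.~Ben-Or, D.~Coppersmith, M.~Luby, and R.~Rubinfeld.
Non-abelian homomorphism testing, and distributions close to their self-convolutions.
{\em Random Structures Algorithms}, 32(1):49--70, 2008.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
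{\em J. Comput. System Sci.}, 47(3):549--595, 1993.

\bibitem{DSS}
P.~Diaconis, X.~Shao, and K.~Soundararajan.
Carries, group theory, and additive combinatorics.
{\em Amer. Math. Monthly}, 121(8):674--688, 2014.
Theorem numbers refer to arXiv:1309.0434.

\bibitem{Fournier}
J.~Fournier.
Sharpness in Young's inequality for convolution.
{\em Pacific J. Math.}, 72(2):383--397, 1977.

\bibitem{Kemperman}
J.~H.~B. Kemperman.
On complexes in a semigroup.
{\em Indag. Math.}, 18:247--254, 1956.

\bibitem{Mader}
W.~Mader.
Minimale $n$-fach kantenzusammenh\"angende Graphen.
{\em Math. Ann.}, 191:21--28, 1971.

\bibitem{Monopoli}
F.~Monopoli.
Minimizing the frequency of carries in modular addition.
arXiv:1511.02404, 2015.

\bibitem{Tao}
T.~Tao.
An inverse theorem for an inequality of Kneser.
arXiv:1711.04337, 2017.

\end{thebibliography}

\end{document}
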